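\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\bH}{\mathbb H}
\newcommand{\bS}{\mathbb S}
\newcommand{\bW}{\mathbb W}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cG}{\mathcal G}
\newcommand{\cK}{\mathcal K}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}
\newcommand{\cU}{\mathcal U}
\newcommand{\eps}{\varepsilon}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\re}{\operatorname{Re}}

\title{Non-uniqueness in the Calder\'on problem for harmonic spinors}
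\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove that the boundary values of harmonic spinors do not determine a spin manifold with a H\"older continuous metric. Any two compact spin manifolds of dimension $n\ge3$ with the same connected Riemannian boundary admit arbitrarily small $C^{1/2}$ perturbations of their metrics whose full boundary conjugation maps are equal. The perturbed metrics are smooth away from one hypersurface, which spinors cannot cross. No such hypersurface exists for a $C^\alpha$ metric with $\alpha>1/2$. In dimension three we also characterize the data. With boundary values taken as approximate limits, every unitary operator compatible with charge conjugation is the boundary conjugation map of a $C^{1/2}$ metric, which can be prescribed outside a thin collar.
\end{abstract}

\tableofcontents

\section{Introduction}

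The geometric Calder\'on problem asks whether a Riemannian manifold can be recovered from the Cauchy data of a natural elliptic operator. For the Laplacian of a smooth metric in dimension $n\ge3$, uniqueness was recently obtained in \cite{OA1}; see also \cite{CFKU}. It can fail for less regular coefficients. Degenerate metrics can hide a region \cite{GLU}, and H\"older metrics give counterexamples with partial data \cite{DKN}. With full data, there are counterexamples among bounded uniformly elliptic conductivities \cite{OA2}, and among those in $W^{1,p}$ with $p<2$ \cite{CJLT}. These full-data examples are either degenerate or not asserted to be continuous.

For the Dirac operator, Kurylev and Lassas \cite{KL} recovered a smooth manifold from boundary spectral data. Valero introduced the boundary conjugation (BC) map and proved uniqueness for analytic data at non-zero mass \cite{V1}. In \cite{V2} he showed that the BC map of the massless operator determines the conformal class of a locally conformally real-analytic metric. Here we ask what this map determines when the metric is uniformly non-degenerate but only H\"older continuous, and which operators occur as BC maps.

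Let $(M,g)$ be a compact connected spin manifold with spinor bundle $\bS$, Clifford multiplication $\gamma$ and Dirac operator $D_g$. Let $\nu$ be the inward unit normal, and let $\Pi^\pm$ project onto the $\pm1$-eigenbundles $\bW^\pm$ of $i\gamma(\nu)$. The BC map is
\begin{equation}\label{BC}
\Theta_gf=\Pi^-\psi|_{\partial M},\qquad\text{where}\quad D_g\psi=0,\quad \Pi^+\psi|_{\partial M}=f .
\end{equation}
The metrics in our first result are smooth off an interior hypersurface $\Sigma$, and $\Sigma$ is \emph{impenetrable}: the Dirac operator is essentially self-adjoint there (Definition \ref{def:imp}). Thus there is no transmission condition to choose, and \eqref{BC} has an unambiguous meaning for $\psi\in L^2$.

\begin{theorem}\label{thm:main}
Let $(M_1,g_1)$ and $(M_2,g_2)$ be smooth compact connected spin manifolds of dimension $n\ge3$, whose non-empty connected boundaries are identified by a spin-preserving isometry. For every $\eps>0$ there are metrics $\hat g_i$ on $M_i$ with the following properties.
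\begin{enumerate}
\item[(1)] $\|\hat g_i-g_i\|_{C^{1/2}}<\eps$, and $\hat g_i=g_i$ on $\partial M_i$ and outside its $\eps$-neighbourhood.
\item[(2)] $\hat g_i$ is smooth off an impenetrable hypersurface parallel to the boundary.
\item[(3)] Problem \eqref{BC} has an $L^2$ solution for every smooth $f$, the map $\Theta_{\hat g_i}$ is well defined and unitary, and $\Theta_{\hat g_1}=\Theta_{\hat g_2}$. The Cauchy data of $D_{\hat g_1}-m$ and $D_{\hat g_2}-m$ also agree for every $m\in\C$.
\end{enumerate}
\end{theorem}

So the full BC map determines neither the topology nor the conformal geometry of the interior, and every smooth metric is a $C^{1/2}$ limit of metrics for which this happens. The hypersurface may also be placed around any interior domain with connected boundary, with no change of the metric near $\partial M$ (Theorem \ref{thm:shield}). The exponent cannot be improved in Theorem \ref{thm:main}.

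\begin{proposition}\label{prop:sharp}
If $g$ is a $C^\alpha$ metric with $\alpha>1/2$ which is smooth off a closed interior hypersurface $\Sigma$, then $\Sigma$ is not impenetrable.
\end{proposition}

In dimension three we can prescribe the data exactly. There $\bS$ has a charge conjugation $J$, an antiunitary parallel map with $J^2=-1$ that commutes with Clifford multiplication. It exchanges $\bW^+$ and $\bW^-$. The metrics in the next theorem are smooth in the interior, and the boundary value of a spinor is its approximate $L^2$ limit on parallel surfaces (Definition \ref{def:bv}).

\begin{theorem}\label{thm:range}
Let $(M,g_0)$ be a smooth compact connected spin $3$-manifold with non-empty connected boundary. For a linear map $\Theta:L^2(\bW^+)\to L^2(\bW^-)$ the following are equivalent.
\begin{enumerate}
\item[(1)] $\Theta$ is unitary and $(J\Theta)^2=-1$.
\item[(2)] For every $\eps>0$ there is a metric $g$, smooth in the interior, with $\|g-g_0\|_{C^{1/2}}<\eps$ and $g=g_0$ on $\partial M$ and outside its $\eps$-neighbourhood, such that the boundary values of $g$-harmonic spinors form exactly the graph of $\Theta$.
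\end{enumerate}
\end{theorem}

In particular, every such manifold bounded by the round unit sphere has, after a small change in a collar, exactly the BC map of the Euclidean ball. We point out two limitations. The spinors in Theorem \ref{thm:range}, unlike those in Theorem \ref{thm:main}, are not claimed to be square integrable near the singular set. Also, Proposition \ref{prop:sharp} excludes shielding for $\alpha>1/2$, but we do not prove uniqueness in that range.

The proof of Theorem \ref{thm:main} uses two kinds of oscillation. First, a corrugation of the metric, in the spirit of Nash \cite{Nash}, adds an arbitrary $3$-form potential to the Dirac operator at a small cost in $C^{1/2}$. The quadratic term responsible also appears in the perturbation theory of Downes, Levitin and Vassiliev \cite{DLV}. Second, an oscillating potential slows spinors down in two directions, an effect known for graphene superlattices \cite{Park}. Iterating the two steps, we make a nearly unperturbed collar act like an infinite cylinder, the conformal model of the singular cloak of \cite{GLU}. Self-adjointness then comes from a version of the completeness criterion of Chernoff \cite{Ch}; compare \cite{NN}. For Theorem \ref{thm:range} we insert small resonant potentials, as in the theory of point interactions \cite{AGHH}, with prescribed multipole moments.

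Section \ref{sec:prelim} fixes the setting and the notion of convergence. Theorem \ref{thm:main} is proved in Section \ref{sec:main}, Theorem \ref{thm:range} in Section \ref{sec:range}, and Proposition \ref{prop:sharp} in Appendix \ref{app}.

\section{Preliminaries}\label{sec:prelim}

Throughout this section $(M,g_0)$ is a smooth compact connected spin manifold with boundary. We call $g_0$ the background metric; later it will change from step to step. We use the convention $\gamma(Y)^2=-|Y|^2$ and refer to \cite{LM} for spin geometry.

\subsection{Dirac operators of varying metrics}

Let $U$ be an open set with closure in the interior of $M$. Let $\cS(U)$ be the set of smooth automorphisms $\sigma$ of $TM$ that are homotopic to the identity through automorphisms equal to the identity outside a compact subset of $U$. Define a metric by $g_\sigma(\sigma Y,\sigma Y')=g_0(Y,Y')$. With Clifford multiplication $\gamma\circ\sigma^{-1}$, the bundle $\bS$ of $g_0$ is a spinor bundle of $g_\sigma$. Conjugating its Dirac operator by $(dv_{g_\sigma}/dv_{g_0})^{1/2}$ gives a formally self-adjoint operator $D_\sigma$ on $L^2(\bS,dv_{g_0})$.

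By the homotopy condition, $D_\sigma$ is the Dirac operator of $g_\sigma$ for the original spin structure, up to a unitary identification that is the identity outside $U$. For positive symmetric $\sigma$ this is the identification of \cite{BG}.

Let $(e_a)$ be a local $g_0$-orthonormal frame, $\gamma_a=\gamma(e_a)$ and $X_a=\sigma e_a$, with dual coframe $(X^a)$. In the spinor frame induced by $(e_a)$, the Koszul formula gives
\begin{equation}\label{Dformula}
D_\sigma=\sum_a\gamma_a\Big(X_a+\tfrac12\dv X_a\Big)+\frac18\sum_{a,b,c\ \text{distinct}}X^c([X_a,X_b])\,\gamma_a\gamma_b\gamma_c ,
\end{equation}
where the divergence refers to $dv_{g_0}$. If $R$ rotates the plane of two smooth orthonormal fields by an angle $\theta\in C_c^\infty(U)$, and $u$ is its spin lift, then
\begin{equation}\label{gauge}
g_{\sigma R}=g_\sigma,\qquad D_{\sigma R}=u^{-1}D_\sigma u .
\end{equation}
Clifford multiplication by a real $3$-form is self-adjoint. We set
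\[
\cD(U)=\{D_\sigma+\gamma(\omega):\ \sigma\in\cS(U),\ \omega\in C_c^\infty(U,\Lambda^3TM)\}.
\]
The square of such an operator has scalar principal symbol. By Aronszajn's theorem \cite{Ar}, a solution on a connected set is zero if it vanishes to infinite order at a point. Extending by zero, the same holds if it vanishes on an open part of the boundary.

\subsection{Boundary conditions and the boundary conjugation map}\label{sec:bc}

The flux of $\psi$ through a hypersurface with unit normal $\nu$ is $\int\langle i\gamma(\nu)\psi,\psi\rangle$. On $\partial M$ it equals $\|\Pi^+\psi\|^2-\|\Pi^-\psi\|^2$. By Green's formula, the total flux through the boundary of a compact region is $\pm2\operatorname{Im}\int\langle P\psi,\psi\rangle$ for $P\in\cD(U)$.

On a product collar with metric $dt^2+h$ and $\nu=\partial_t$, the Dirac operator is $\gamma(\nu)(\partial_t+A)$. Here $A$ is self-adjoint, anticommutes with $\gamma(\nu)$, and consists of one or two copies of the Dirac operator of $h$, up to sign.

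We use boundary problems on a compact connected region $Y\subset M$ with $\overline U$ in its interior. Either $Y=M$, or $\partial Y=\partial M\sqcup\Sigma'$, where $\Sigma'$ has a product collar with $\partial_t$ pointing into $Y$ and with $A$ invertible. We impose the MIT condition $\Pi^+\psi=0$ on $\partial M$. On $\Sigma'$ we impose the APS condition, that $\psi|_{\Sigma'}$ lie in the negative spectral subspace of $A$. These conditions are elliptic: the problem is Fredholm, boundary regularity holds in all Sobolev norms, and the adjoint problem has $\Pi^-$ in place of $\Pi^+$ \cite{BB}.

Both problems are invertible for every $P\in\cD(U)$. Indeed, the APS condition forces zero flux through $\Sigma'$. An element of either kernel therefore vanishes on $\partial M$, and hence everywhere.

\begin{definition}\label{def:imp}
Let $g$ be a continuous metric on $M$, smooth off a closed interior hypersurface $\Sigma$. We call $\Sigma$ \emph{impenetrable} if every $\psi\in L^2$ that vanishes near $\partial M$ and satisfies $D_g\psi\in L^2$ on $M\setminus\Sigma$ is a graph norm limit of smooth spinors vanishing near $\Sigma\cup\partial M$. The \emph{Cauchy data} of $D_g-m$ are then the restrictions to $\partial M$ of the $L^2$ spinors which are smooth on $M\setminus\Sigma$ and solve $(D_g-m)\psi=0$ there. The BC map is the operator whose graph is the Cauchy data for $m=0$.
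\end{definition}

\subsection{Convergence of Dirac operators}

Embed $M$ in a closed spin manifold $X$, for instance its double, and extend $g_0$ smoothly. Elements of $\cD(U)$ become self-adjoint operators on $X$ with compact resolvent. We write $P_k\to P$ if $\|(P_k+i)^{-1}-(P+i)^{-1}\|\to0$. This convergence is metrizable. It is preserved by adding a fixed $\gamma(\omega)$ and by conjugating with a fixed unitary map.

\begin{lemma}\label{lem:conv}
Let $P_k,P\in\cD(U)$.
\begin{enumerate}
\item[(a)] Suppose $P_k\to P$ and $O\supset\overline U$ is open. If $\psi_k$ and $P_k\psi_k$ are bounded in $L^2(O)$, then along a subsequence $\psi_k\to\psi$ in $L^2_{\rm loc}(O)$ and $P_k\psi_k\rightharpoonup P\psi$ in $L^2(O)$.
\item[(b)] Suppose $\|\psi\|_{H^1}\le C(\|P_k\psi\|+\|\psi\|)$ on $X$, uniformly in $k$, and $P_k\chi\rightharpoonup P\chi$ in $L^2$ for each smooth spinor $\chi$. Then $P_k\to P$.
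\end{enumerate}
\end{lemma}

\begin{proof}
(a) Take $\eta\in C_c^\infty(O)$ equal to $1$ near $\overline U$. Along a subsequence, $(P_k+i)(\eta\psi_k)$ has a weak limit $v$. Since the resolvents are compact and converge in norm, $\eta\psi_k\to(P+i)^{-1}v$ in $L^2$. Off $\overline U$ we have $P_k=P$, and elliptic regularity and Rellich's theorem apply.

(b) Let $v_k\rightharpoonup v$ in $L^2$. Then $(P_k+i)^{-1}v_k$ is bounded in $H^1$, so a subsequence converges in $L^2$ to some $\psi$. Pairing with $(P_k-i)\chi$ gives $(P+i)\psi=v$. Also $(P+i)^{-1}v_k\to\psi$. As this applies to every weakly convergent sequence, the resolvents converge in norm.
\end{proof}

\begin{lemma}\label{lem:stab}
Let $P_k\to P$, let $Y$ be as in Section \ref{sec:bc}, and let $K\subset Y\setminus\overline U$ be compact. For $\psi\in L^2(Y)$ with $P\psi=0$, let $v_k$ solve $P_kv_k=-P_k\psi$ with homogeneous boundary conditions. Then
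\[
\|v_k\|_{L^2(Y)}+\sup_K|v_k|\le\delta_k\|\psi\|_{L^2(Y)},
\]
where $\delta_k\to0$ is independent of $\psi$.
\end{lemma}

\begin{proof}
The source $P_k\psi$ is smooth and supported in $U$. By elliptic regularity off $\overline U$ it suffices to bound the $L^2$ norm. If the bound fails, then along a subsequence there are bounded solutions $\psi^{(k)}$ with $\|v_k\|=1$. After a further extraction, $\psi^{(k)}$ converges locally to a solution for $P$. So does $\psi^{(k)}+v_k$, by Lemma \ref{lem:conv}(a). Near $\partial Y$ the $v_k$ are bounded in every Sobolev norm. Hence $v_k\to v$ in $L^2(Y)$, where $\|v\|=1$, $Pv=0$, and $v$ satisfies the homogeneous boundary conditions. This contradicts invertibility.
\end{proof}

\section{Proof of the main result}\label{sec:main}

We first realize potentials by small changes of the metric. We then use potentials to change the principal symbol, and finally assemble infinitely many layers.

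Embed the bundle of symmetric $2$-tensors in a trivial bundle. Let $\|w\|_{C^{1/2}}$ be the maximum of $\sup|w|$ and the H\"older seminorm. If $v$ is smooth and $w_k\to0$ uniformly, then
\begin{equation}\label{max}
\limsup\|v+w_k\|_{C^{1/2}}\le\max\big(\|v\|_{C^{1/2}},\ \limsup\|w_k\|_{C^{1/2}}\big).
\end{equation}
Indeed, on pairs of points at distance at most $r$, the tensor $v$ contributes $O(r^{1/2})$ to the seminorm. On the other pairs, $w_k$ contributes $o(1)$.

Fix $U$ and a small $\eps>0$. Put
\[
\cG=\{\sigma\in\cS(U):\|g_\sigma-g_0\|_{C^{1/2}}<\eps\},
\]
and let $\cC$ be the closure of $\{D_\sigma:\sigma\in\cG\}$ in $\cD(U)$.

\subsection{Potentials from corrugations}

\begin{proposition}\label{prop:pot}
If $P\in\cC$ and $\omega\in C_c^\infty(U,\Lambda^3TM)$, then $P+\gamma(\omega)\in\cC$.
\end{proposition}

\begin{proof}
It suffices to find $c>0$ such that $D_\sigma+\gamma(\omega)\in\cC$ whenever $\sigma\in\cG$ and $s^2:=\sup|\omega|\le c$. Taking closures then gives $\cC+\gamma(\omega)\subset\cC$ for such $\omega$, and any $3$-form is a finite sum of small ones. Below, $C$ is independent of $\sigma$ and $\omega$, while the $O$ and $o$ terms may depend on them. Note that $\sigma^{\pm1}$ is uniformly bounded on $\cG$.

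Fix a finite atlas near $\overline U$ and a partition of unity. Then $\omega$ is a sum of a fixed number of terms $f\,\sigma^*dx^p\wedge\sigma^*dx^q\wedge\sigma^*dx^r$. After Gram--Schmidt, starting with $\sigma^*dx^r$, each has the form $\tilde f\,\epsilon_1\wedge\epsilon_2\wedge\epsilon_3$. Here the $\epsilon_a$ are orthonormal, $\epsilon_3$ is parallel to $\sigma^*dx^r$, and $|\tilde f|\le Cs^2$. If $\chi$ is a cutoff equal to $1$ on the support of $\tilde f$, then
\[
\tilde f=\big(s\chi+\tilde f/4s\big)^2-\big(s\chi-\tilde f/4s\big)^2 .
\]
Exchanging $\epsilon_1$ and $\epsilon_2$ absorbs the minus sign. We obtain
\[
\omega=\sum_{i=1}^N\tfrac12a_i^2\mu_i\,\epsilon^i_1\wedge\epsilon^i_2\wedge\epsilon^i_3,\qquad \sigma^*d\phi_i=\mu_i\epsilon^i_3,\qquad |a_i|\le Cs .
\]
Each $a_i$ is smooth with compact support in $U$ and in one chart, and $\phi_i$ is a positive multiple of a coordinate. We fix these multiples, independently of $\sigma$ and $\omega$, so that $d\phi_i\ne\pm d\phi_j$ on overlaps for $i\ne j$.

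Set $A_i=\epsilon^i_1\otimes\epsilon^i_1-\epsilon^i_2\otimes\epsilon^i_2$ and $B_i=\epsilon^i_1\otimes\epsilon^i_2+\epsilon^i_2\otimes\epsilon^i_1$. Define
\[
h_i(\tau)=A_i\cos\tau+B_i\sin\tau,\qquad h=k^{-1/2}\sum_ia_ih_i(k\phi_i),\qquad\sigma_k=\sigma(1+h).
\]
The tensor $w_k=g_{\sigma_k}-g_\sigma$ satisfies $|w_k|\le Csk^{-1/2}$ and $|\nabla w_k|\le(Cs+o(1))k^{1/2}$. Thus $\limsup\|w_k\|_{C^{1/2}}\le Cs$. By \eqref{max}, $\sigma_k\in\cG$ for large $k$ if $c$ is small enough.

We compute $D_{\sigma_k}$ from \eqref{Dformula}. The new frame is $\tilde X_a=X_a+\sum_bh_{ab}X_b$, and
\[
X_ah=k^{1/2}\sum_ia_i\mu_i\langle\epsilon^i_3,e_a\rangle\,h_i'(k\phi_i)+O(k^{-1/2}).
\]
Since $h_i'\epsilon^i_3=0$, we get $\dv\tilde X_a=\dv X_a+O(k^{-1/2})$. Moreover,
\begin{align*}
\tilde X^c([\tilde X_a,\tilde X_b])={}&X^c([X_a,X_b])+(\tilde X_ah_{bc}-\tilde X_bh_{ac})\\
&-\sum_dh_{cd}(X_ah_{bd}-X_bh_{ad})+O(k^{-1/2}).
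\end{align*}
The second term disappears under total antisymmetrization, because $h$ is symmetric. Up to a first-order operator with coefficients $O(k^{-1/2})$, the difference $D_{\sigma_k}-D_\sigma$ is therefore the uniformly bounded endomorphism
\[
-\frac14\sum_{a,b,c\ \text{distinct}}\big((X_ah)h\big)_{bc}\gamma_a\gamma_b\gamma_c .
\]
We have $h_i'h_i=B_iA_i=\epsilon^i_2\otimes\epsilon^i_1-\epsilon^i_1\otimes\epsilon^i_2$. So the terms containing a single index $i$ add up to $\gamma(\omega)$. The cross terms oscillate with phases $k(\phi_i\pm\phi_j)$ and tend weakly to zero. The $H^1$ estimate for $D_\sigma$ passes uniformly to $D_{\sigma_k}$. Lemma \ref{lem:conv}(b) gives $D_{\sigma_k}\to D_\sigma+\gamma(\omega)$.
\end{proof}

\subsection{Changing the principal symbol}

Call $\sigma\in\cS(U)$ \emph{attainable} if $D_\sigma\in\cC$. The metric $g_\sigma$ need not be close to $g_0$.

\begin{lemma}\label{lem:lam}
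Let $\sigma$ be attainable and let $(e_a)$ be a $g_0$-orthonormal frame on an open set $O$. Suppose $\phi\in C^\infty(O)$ satisfies $d\phi\ne0$ and $d\phi(\sigma e_1)=d\phi(\sigma e_2)=0$. Let $\pi$ be the orthogonal projection onto the span of $e_1,e_2$. Then $\sigma e^{-\beta^2\pi}$ is attainable for every real $\beta\in C_c^\infty(U\cap O)$.
\end{lemma}

\begin{proof}
Let $a\in C_c^\infty(U\cap O)$ with $|a|\le1/2$. Let $R_k$ rotate the plane of $e_1,e_2$ by the angle $\theta_k=a\sin(k\phi)$. By \eqref{gauge}, $\cG$ is invariant under $\sigma'\mapsto\sigma'R_k$, and $\sigma R_k$ is attainable. Its frame is
\[
X^{(k)}_1=\cos\theta_k\,X_1+\sin\theta_k\,X_2,\qquad X^{(k)}_2=-\sin\theta_k\,X_1+\cos\theta_k\,X_2 ,
\]
the other fields being unchanged. By \eqref{Dformula}, the operator
\[
P_k=D_\sigma+\sum_{b=1}^2\gamma_b\Big(X_b^{(k)}-X_b+\tfrac12\dv(X_b^{(k)}-X_b)\Big)
\]
differs from $D_{\sigma R_k}$ by a compactly supported $3$-form. So $P_k\in\cC$ by Proposition \ref{prop:pot}.

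The divergences are uniformly bounded, since $X_1\phi=X_2\phi=0$. The coefficients of $X_1$ and $X_2$ in $P_k-D_\sigma$ have norm at most $|\theta_k|\le1/2$. With $\nabla$ the spin connection of $g_\sigma$, the Lichnerowicz formula gives
\[
\|(P_k-D_\sigma)\psi\|\le2^{-1/2}\|\nabla\psi\|+C\|\psi\|\le2^{-1/2}\|D_\sigma\psi\|+C'\|\psi\| .
\]
Hence the $P_k$ satisfy a uniform $H^1$ estimate. Weakly, $\sin\theta_k\rightharpoonup0$ and
\[
\cos\theta_k\rightharpoonup j(a):=\frac1{2\pi}\int_0^{2\pi}\cos(a\sin\tau)\,d\tau .
\]
The bounded functions $\dv X_b^{(k)}$ converge weakly to $\dv(j(a)X_b)$. By Lemma \ref{lem:conv}(b), $P_k$ converges to an operator which differs by a $3$-form from $D_{\bar\sigma}$, where $\bar\sigma=\sigma(1-\pi+j(a)\pi)$. Thus $\bar\sigma$ is attainable.

The function $-\log j(a)=a^2/4+O(a^4)$ is even and analytic near $0$. For small $\beta$ we can therefore solve $j(a)=e^{-\beta^2}$ with $a$ smooth and of the same support. The hypothesis on $\phi$ holds for $\bar\sigma$ as well. For general $\beta$, apply this $m$ times with $\beta/\sqrt m$.
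\end{proof}

\begin{proposition}\label{prop:stretch}
Suppose $U=I\times\Sigma$ and $g_0=dt^2+h$ there, with $\Sigma$ closed and $n\ge3$. Let $\rho=e^{\beta(t)^2}$ with $\beta\in C_c^\infty(I)$. Then $\cC$ contains the operator which equals $D_{g_0}$ off $U$ and is given on $U$ by
\begin{equation}\label{model}
\widehat D=\gamma(\nu)\Big(\rho^{1-n}\partial_t+\tfrac12(\rho^{1-n})'+\rho^{-1}A\Big).
\end{equation}
\end{proposition}

\begin{proof}
Since $\dim\Sigma\ge2$, the flow box theorem gives a finite cover of $\Sigma$ by open sets with orthonormal frames $e_1,\dots,e_{n-1}$ and submersions $\phi_1,\dots,\phi_{n-1}$ such that $e_i\phi_i=0$. Choose subordinate functions $\chi_l$ with $\sum\chi_l^2=1$. On the $l$-th set, apply Lemma \ref{lem:lam} with amplitude $\chi_l\beta$ to the planes spanned by $\partial_t$ and $e_i$, for $i=1,\dots,n-1$ in turn.

These steps multiply $\sigma$ by $e^{-\chi_l^2\beta^2}$ on $T\Sigma$ and by $e^{-(n-1)\chi_l^2\beta^2}$ on $\partial_t$. Thus $\sigma$ is always diagonal in the frame in use, and the lemma keeps applying. At the end $\sigma$ equals $\rho^{-1}$ on $T\Sigma$ and $\rho^{1-n}$ on $\partial_t$. Formula \eqref{Dformula} gives \eqref{model}.
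\end{proof}

The metric behind \eqref{model} is $\rho^2(ds^2+h)$, where $|ds|=\rho^{n-2}|dt|$. Conformally, the layer has become a longer cylinder.

\subsection{Constructing an impenetrable hypersurface}

\begin{theorem}\label{thm:shield}
Let $(M,g_0)$ be a smooth compact connected spin manifold with non-empty boundary and $n\ge3$. Let $\Omega$ be a compact smooth domain in its interior with connected boundary $\Sigma$, and put $M_+=M\setminus\Omega$. Given $\eps>0$ and a neighbourhood of $\Sigma$, there is a metric $g$, equal to $g_0$ outside that neighbourhood and smooth off $\Sigma$, such that:
\begin{enumerate}
\item[(1)] $\|g-g_0\|_{C^{1/2}}<\eps$ and $\Sigma$ is impenetrable;
\item[(2)] for each smooth section $f$ of $\bW^+$ there is a unique harmonic spinor $\psi\in L^2(M_+)$, smooth up to $\partial M$, with $\Pi^+\psi|_{\partial M}=f$, and the resulting BC map is unitary.
\end{enumerate}
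\end{theorem}

\begin{proof}
\emph{Step 1: the model.} On a closed connected spin manifold with vanishing $\alpha$-invariant, the metrics with invertible Dirac operator are dense in every $C^k$ topology \cite[Theorem 1.1]{ADH}. This applies to $\Sigma$, which bounds. After a small smooth change of $g_0$, we may assume that the induced metric $h$ on $\Sigma$ has this property.

In normal coordinates $g_0=dt^2+h_t$, with $t>0$ on $M_+$. For a cutoff $\chi$ equal to $1$ near $0$, the tensor $\chi(t/r)(h_t-h)$ is $O(r^{1/2})$ in $C^{1/2}$. We may therefore assume that $g_0=dt^2+h$ for $|t|<2\delta$, and that $|A|\ge\kappa>0$.

Put $t_j=\delta/j$ and $I_j=(t_{j+1},t_j)$. Let $I'_j$ be the middle third of $I_j$ and $U_j=I_j'\times\Sigma$. Choose $\beta_j\in C_c^\infty(I_j')$ so that $\rho=\exp\sum\beta_j^2$ satisfies
\begin{equation}\label{rho}
\rho\le Cj^2\ \text{ on }I_j,\qquad\int_{I_j}\rho^{n-2}\,dt\ge1 .
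\end{equation}
Let $\widehat D$ be given by \eqref{model}. For $\psi=\rho^{(n-1)/2}v$, the equation $\widehat D\psi=0$ becomes $\partial_tv+\rho^{n-2}Av=0$. So if $\varphi$ lies in the negative spectral subspace of $A$, then
\[
\psi=\rho^{(n-1)/2}e^{sA}\varphi,\qquad s=\int_t^{t_{p+1}}\rho^{n-2},
\]
is a solution on $0<t\le t_{p+1}$ with trace $\varphi$ at $t_{p+1}$. We call it the decaying extension. By \eqref{rho},
\begin{equation}\label{tail}
\|\psi\|^2=\int_0^\infty\rho\,\|e^{sA}\varphi\|^2\,ds\le C\sum_{j>p}j^2e^{-2\kappa(j-p-1)}\|\varphi\|^2=C_p\|\varphi\|^2 .
\end{equation}

\emph{Step 2: a flux inequality.} Fix $t_j^*\in I_j\setminus\overline{I_j'}$, and let $F_j(\psi)$ be the flux through $t=t_j^*$. All norms in this step are $L^2$ norms on $I_j\times\Sigma$. The function
\[
F(t)=\rho^{1-n}\int_\Sigma\langle i\gamma(\nu)\psi,\psi\rangle
\]
varies by at most $2\|\psi\|\|\widehat D\psi\|$ on $I_j$. Also $\int_{I_j}\rho^{n-1}|F|\,dt\le\|\psi\|^2$ and $\int_{I_j}\rho^{n-1}dt\ge1$. Hence $|F_j(\psi)|\le2(\|\psi\|^2+\|\widehat D\psi\|^2)$.

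Let $P_k\in\cD(U_j)$ converge to the operator of Proposition \ref{prop:stretch}. For large $k$ we claim that
\begin{equation}\label{flux}
|F_j(\psi)|\le3\big(\|\psi\|^2+\|P_k\psi\|^2\big)\qquad\text{for all }\psi .
\end{equation}
Otherwise take counterexamples with $\|\psi_k\|^2+\|P_k\psi_k\|^2=1$ and apply Lemma \ref{lem:conv}(a). The $\psi_k$ are bounded in $H^1$ near $t=t_j^*$, so their traces converge in $L^2$. The limit has $|F_j(\psi)|\ge3$ and $\|\psi\|^2+\|\widehat D\psi\|^2\le1$, a contradiction.

\emph{Step 3: inserting the layers.} We construct smooth metrics $g^{(p)}$, with $g^{(0)}=g_0$, by changing $g^{(p-1)}$ in $U_p$. Let $Y_p$ be $M_+$ with the collar $t<t_{p+1}$ removed. Given $f$, let $\psi_p$ be the $g^{(p)}$-harmonic spinor on $Y_p$ with $\Pi^+\psi_p=f$ on $\partial M$ and the APS condition at $t_{p+1}$. Extend it to $M_+$ by the decaying extension.

Take $g^{(p-1)}$ as background. Proposition \ref{prop:stretch} provides metrics which differ from it only in $U_p$, by less than $2^{-p-1}\eps$ in $C^{1/2}$, and whose Dirac operators converge to the operator with $\widehat D$ in that layer. On $Y_p$ the spinor $\psi_{p-1}$ is annihilated by the limit operator and satisfies the APS condition. By Lemma \ref{lem:stab} and \eqref{tail}, we can choose $g^{(p)}$ among these metrics so that \eqref{flux} holds for $j=p$ and
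\begin{equation}\label{cauchy}
\|\psi_p-\psi_{p-1}\|_{L^2(M_+)}\le2^{-p}\|\psi_{p-1}\|_{L^2(M_+)}\qquad\text{for all }f .
\end{equation}
We require the same for the problem with $\Pi^-$ in place of $\Pi^+$. On the side $t<0$ we insert layers in the same way, requiring only \eqref{flux} and the H\"older bound. The changes are summable in $C^{1/2}$ and locally finite off $\Sigma$. After decreasing $\eps$ at the outset, they define a metric $g$ with the stated regularity and size.

\emph{Step 4: conclusion.} Suppose $\psi$ and $D_g\psi$ are square integrable on $X\setminus\Sigma$. Summing \eqref{flux} shows that the fluxes through the chosen slices tend to zero, on both sides of $\Sigma$. By Green's formula, $\langle D_g\psi,\psi\rangle$ is real. So the maximal operator on $X\setminus\Sigma$ is symmetric. It is the adjoint of the minimal operator, and hence equals it. Multiplying by a cutoff that vanishes near $\partial M$ shows that $\Sigma$ is impenetrable.

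By \eqref{cauchy}, $\psi_p$ converges in $L^2(M_+)$ to a $g$-harmonic spinor $\psi$. Boundary regularity, applied to the differences, shows that $\psi$ is smooth up to $\partial M$ with $\Pi^+\psi=f$. For any $L^2$ harmonic spinor on $M_+$, the flux through $\partial M$ equals $F_j(\psi)$ for all $j$, so it is zero. Thus $\|\Pi^+\psi\|=\|\Pi^-\psi\|$ on $\partial M$. Since $M_+$ is connected, unique continuation gives uniqueness. The BC map is isometric, and solvability of the problem with $\Pi^-$ shows that it extends to a unitary operator.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
As in Step 1, small $C^{1/2}$ changes make $g_1$ and $g_2$ equal to the same product metric on a common boundary collar. Apply Theorem \ref{thm:shield} in $M_1$, with $\Sigma$ parallel to the boundary and the perturbation supported in the open collar. Make the same perturbation in $M_2$. Impenetrability depends only on the metric near $\Sigma$, so it holds in both manifolds. The two regions between the boundary and $\Sigma$ are isometric as spin manifolds. Every $L^2$ solution of $(D-m)\psi=0$ on this region extends by zero across $\Sigma$ to a solution in the sense of Definition \ref{def:imp}. Hence the Cauchy data agree for every $m$.
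\end{proof}

\section{The range of the boundary conjugation map}\label{sec:range}

In this section $n=3$ and $\partial M$ is connected. Since $\gamma_1\gamma_2\gamma_3=\pm1$, Proposition \ref{prop:pot} realizes every real scalar potential. We use potentials to rotate the Cauchy data one quaternionic line at a time.

\subsection{Boundary values and admissible subspaces}

Set $\psi i=i\psi$ and $\psi j=J\psi$. Spaces of spinors become right vector spaces over the quaternions $\bH$, and Dirac operators and real potentials are $\bH$-linear. We write $(\cdot,\cdot)$ for the $\bH$-valued $L^2$ product, linear in the second variable. Put $H=L^2(\partial M,\bS)$ and $H^\pm=L^2(\bW^\pm)$.

\begin{definition}\label{def:bv}
Let $g$ be continuous on $M$, smooth in the interior, and equal to $g_0$ on $\partial M$. Identify its spinor bundle with that of $g_0$ as in \cite{BG}. For a spinor $\psi$ on the interior, let $\psi(t)\in H$ be its restriction to the surface at $g_0$-distance $t$ from $\partial M$, parallel transported along the normals. We say that $\psi$ has \emph{boundary value} $\varphi$ if $\psi(t)\to\varphi$ in $H$ as $t\to0$ through a set of Lebesgue density $1$ at $0$.
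\end{definition}

Two sets of density $1$ intersect in a set of density $1$. So boundary values are unique and form an $\bH$-subspace. By Green's formula on the parallel surfaces, boundary values of harmonic spinors satisfy
\begin{equation}\label{iso}
(\gamma(\nu)\varphi,\varphi')=0 .
\end{equation}
If they form the graph of $\Theta:H^+\to H^-$, then $\Theta$ is isometric by \eqref{iso}. Invariance of the graph under $J$ says that $(J\Theta)^2=-1$, and so $\Theta$ is onto. This proves (2)$\Rightarrow$(1) in Theorem \ref{thm:range}.

Call the graph $\cL$ of an operator as in (1) \emph{admissible}. It is maximal among subspaces satisfying \eqref{iso}. Let $\cU$ be the group of $\bH$-linear unitary operators on $H$ commuting with $\gamma(\nu)$. Restriction identifies $\cU$ with the unitary group of $H^+$.

\begin{lemma}\label{lem:trans}
Let $\cL,\cL'$ be the admissible graphs of $\Theta,\Theta'$. Then $\cL'=W\cL$ for some $W\in\cU$. If $\|\Theta-\Theta'\|$ is small, one can take $\|W-1\|\le C\|\Theta-\Theta'\|$.
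\end{lemma}

\begin{proof}
The operators $K=J\Theta$ and $K'=J\Theta'$ are quaternionic structures on $H^+$, and $\cL'=W\cL$ means $WK=K'W$. Separable quaternionic Hilbert spaces of infinite dimension are isomorphic, which gives the first claim. For the second, $\frac12(1-K'K)$ intertwines $K$ and $K'$ and is within $\frac12\|\Theta-\Theta'\|$ of the identity. Take its unitary part.
\end{proof}

For a smooth metric, the $L^2$ closure $\cL$ of the Cauchy data is admissible. Let $\cP:\cL\to L^2(M)$ be the harmonic extension. If the metric is a product near $\partial M$, separation of variables gives $\|(\cP\varphi)(t)\|\le C\|\varphi\|$ and $(\cP\varphi)(t)\to\varphi$ as $t\to0$.

\subsection{Resonant potentials}

On $\R^3$, let $E$ be convolution with the decaying fundamental solution of $D$. Let $\cM_l$ be the space of harmonic polynomial spinors homogeneous of degree $l$. We use the following standard facts \cite{DSS}.

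The space $\cM_l$ is the irreducible representation of $\mathrm{Spin}(3)$ with weights $|m|\le l+\frac12$ about the $x_3$-axis. Its elements independent of $x_3$ are exactly those in the span of the two extreme weights. They form the line $\zeta^ls_0\bH$, where $\zeta=x_1+ix_2$ and $s_0\ne0$ is a constant spinor with $(\gamma_1+i\gamma_2)s_0=0$. A decaying harmonic spinor outside a ball has an expansion
\begin{equation}\label{multi}
\sum_l|x|^{-2l-3}\gamma(x)Q_l(x),\qquad Q_l\in\cM_l ,
\end{equation}
each term of which is harmonic.

\begin{lemma}\label{lem:model}
For every $d\ge0$ there are $0\le V_0\in C_c^\infty(\R^3)$ and a spinor $\Phi$ such that:
\begin{enumerate}
\item[(a)] $\ker(1+EV_0)=\Phi\bH$ and $(\Phi,V_0\Phi)=1$;
\item[(b)] $(V_0\Phi,Q)=0$ for every harmonic polynomial spinor $Q$ of degree at most $d$;
\item[(c)] if $Q\ne0$ is such a polynomial, $\psi=Q+O(|x|^{-1})$ at infinity, and $c\in\R$, then the function $\re\langle\Phi,\psi\rangle+c|\Phi|^2$ is not identically zero.
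\end{enumerate}
\end{lemma}

\begin{proof}
Take a non-zero radial $0\le w\in C_c^\infty$. The compact self-adjoint operator $w^{1/2}Ew^{1/2}$ is non-zero on each isotypic component of $\mathrm{Spin}(3)$, since $DE=1$. Its spectrum there is symmetric, by the reflection $x\mapsto-x$. After rescaling $w$, the finite-dimensional space $\cK=\ker(1+Ew)$ contains a copy of $\cM_{d+2}$.

By \eqref{multi} and unique continuation, $\cK$ is a sum of distinct $\cM_l$. Let $L\ge d+2$ be the largest degree occurring. Write $\cK=\cK_0\oplus\cK'$, where $\cK_0$ is the quaternionic line of weights $\pm(L+\frac12)$ and $\cK'$ is the sum of the other weight spaces.

Fix a segment of the $x_3$-axis outside a ball containing the support of $w$. If $z\in\cK$ vanishes to order $L$ along it, then so does each term of \eqref{multi}, by homogeneity. This forces $Q_l=0$ for $l<L$ and $Q_L$ independent of $x_3$, so $z\in\cK_0$. Let $b\ge0$ be an axisymmetric bump function of height $1$ on a tube of radius $\delta$ around the segment. By Taylor expansion, the form $(z,bz)$ is $O(\delta^{2L+2})|z|^2$ on $\cK_0$ and at least $c\delta^{2L}|z|^2$ on $\cK'$. Fix $\delta$ so small that, relative to $(z,wz)$, its eigenvalue on $\cK_0$ differs from those on $\cK'$.

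The eigenvalue $-1$ of $Ew$ is semisimple. First-order perturbation theory shows that, for small $s>0$, the operator $E(w+sb)$ has a real eigenvalue $-\lambda$ near $-1$ whose eigenspace is a single quaternionic line close to $\cK_0$. It consists of spinors with weights $\pm(L+\frac12)$. Put $V_0=(w+sb)/\lambda$ and normalize a generator $\Phi$. This gives (a), and (b) follows by comparing weights.

In the expansion \eqref{multi} of $\Phi$, the weights force $Q_l=0$ for $l<L$ and $Q_L\in\zeta^Ls_0\bH$. Also $Q_L\neq0$ by continuity in $s$. We may take $Q_L$ to be a positive multiple of $\zeta^Ls_0$. If the function in (c) vanishes, its leading term at infinity gives
\[
\re\langle\zeta^L\gamma(x)s_0,Q'\rangle=0,
\]
where $0\ne Q'\in\cM_l$ is the top part of $Q$. The complex polynomial $p=\langle\gamma(x)s_0,Q'\rangle$ satisfies $\zeta^Lp=-\bar\zeta^L\bar p$ and has degree at most $d+1<L$. Hence $p=0$. So the harmonic spinor $|x|^{-2l-3}\gamma(x)Q'$ has the form $y(x)Js_0$ with $y$ scalar. The $Js_0$-component of the Dirac equation reads $\partial_3y=0$. Since $y$ decays, $y=0$, which contradicts $Q'\ne0$.
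\end{proof}

Now let $g$ be a smooth metric on $M$. Let $G^\pm$ be the inverses of $D_g$ with the conditions $\Pi^\pm\psi=0$, and put $G=\frac12(G^++G^-)$. Then $D_gG=1$. Both $J$ and the adjoint exchange $G^+$ and $G^-$, so $G$ is $\bH$-linear and self-adjoint. For a spinor $F$, write $FF^*$ for the operator $u\mapsto F(F,u)$.

\begin{proposition}\label{prop:rank}
Let $O$ be a connected open set with closure in the interior of $M$, and let $\cB$ be the Hilbert space of $L^2$ harmonic spinors on $O$. Let $F\in C_c^\infty(O,\bS)$, $\tau\in\R\setminus\{0\}$ and $\eps>0$. There is a real $V\in C_c^\infty(O)$ such that $1+GV$ is invertible and $\cT=V(1+GV)^{-1}$ satisfies
\[
\big|\big(u,(\cT-\tau^{-1}FF^*)u'\big)\big|\le\eps\|u\|\|u'\|\qquad\text{for all }u,u'\in\cB .
\]
\end{proposition}

\begin{proof}
Choose coordinates centred at a point of $O$, with $g$ Euclidean at the origin and $dv_g=dx$. Let $\cB_d\subset\cB$ consist of the spinors that are $O(|x|^{d+1})$. It has finite codimension, and $\bigcap_d\cB_d=0$ by unique continuation. So it suffices to treat, in place of $F$, its projection $F_d$ onto $\cB_d^\perp\subset\cB$ for large $d$.

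Choose a real basis $u_1,\dots,u_N$ of $\cB_d^\perp$ whose leading Taylor terms $Q_i\in\cM_{l_i}$ are linearly independent over $\R$. Here $l_i\le d$. With $u^\eta(x)=u(\eta x)$, we have $\eta^{-l_i}u_i^\eta\to Q_i$ locally uniformly as $\eta\to0$.

Take $V_0$ and $\Phi$ from Lemma \ref{lem:model}, and a large ball $B$ containing the support of $V_0$. For $b_0,\dots,b_N\in C_c^\infty(B)$, to be chosen, put
\[
V_s=V_0+\sum_is_ib_i,\qquad V(x)=\eta^{-1}V_s(x/\eta).
\]
Let $G_\eta$ be the operator on $L^2(B)$ with kernel $\eta^2G(\eta x,\eta y)$. In the interior, $G$ is a classical pseudodifferential parametrix of $D_g$. So $G_\eta$ tends in norm to $G_0:=E$. If $1+G_\eta V_s$ is invertible, then so is $1+GV$, and
\begin{equation}\label{scale}
(u,\cT u')=\eta^2\big(u^\eta,V_s(1+G_\eta V_s)^{-1}u'^\eta\big).
\end{equation}

Put $N_{s,\eta}=1+(G_\eta+\Phi\Phi^*)V_s$. The operator $N_{0,0}$ is Fredholm of index zero. If $N_{0,0}\psi=0$, pairing with $V_0\Phi$ gives $(\Phi,V_0\psi)=0$. Then $\psi\in\Phi\bH$, and so $\psi=0$. Hence $N_{s,\eta}$ is uniformly invertible for small $(s,\eta)$, and $\widetilde\cT=V_sN_{s,\eta}^{-1}$ is self-adjoint. Set
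\[
f=\widetilde\cT\Phi,\qquad\mu=1-(\Phi,f)\in\R .
\]
When $\mu\ne0$, the rank-one perturbation formula shows that $1+G_\eta V_s$ is invertible, and
\begin{equation}\label{wood}
V_s(1+G_\eta V_s)^{-1}=\widetilde\cT+\mu^{-1}ff^* .
\end{equation}

Consider the maps
\[
\Psi_\eta(s)=\Big(\mu,\ \big(\re(f,\eta^{-l_i}u_i^\eta)\big)_{i=1}^N\Big)\in\R^{N+1}.
\]
They converge in $C^1$ near $s=0$ to a map $\Psi_0$. Since $N_{0,0}\Phi=\Phi$, we have $f=V_0\Phi$ and $\mu=0$ at $(s,\eta)=(0,0)$. So $\Psi_0(0)=0$ by Lemma \ref{lem:model}(b). The variation of $\widetilde\cT$ in a direction $b$ is $(N_{0,0}^{-1})^*bN_{0,0}^{-1}$. The corresponding variations of the components of $\Psi_0$ are
\[
-\int b\,|\Phi|^2,\qquad\int b\,\re\langle\Phi,\psi_i\rangle,\qquad\text{where }\psi_i=N_{0,0}^{-1}Q_i .
\]
The spinor $\psi_i=Q_i-EV_0\psi_i-\Phi(\Phi,V_0\psi_i)$ is independent of $B$ and equals $Q_i+O(|x|^{-2})$ on $\R^3$. By Lemma \ref{lem:model}(c), the $N+1$ functions paired with $b$ are linearly independent. For large $B$ we can therefore choose the $b_i$ so that $d\Psi_0(0)$ is invertible.

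By the inverse function theorem, the image under $\Psi_\eta$ of a fixed small neighbourhood of $0$ contains a fixed ball about $0$, for all small $\eta$. Fix a small $c>0$ and choose $s=s(\eta)$ with
\[
\mu=\tau c^2\eta^{2d+2},\qquad\re(f,\eta^{-l_i}u_i^\eta)=c\,\eta^{d-l_i}\re(F_d,u_i).
\]
The $\bH$-linear functional $\ell_\eta(u)=c^{-1}\eta^{-d}(f,u^\eta)$ then equals $(F_d,u)$ on $\cB_d^\perp$, because the real parts agree. On $\cB_d$ its norm is $O(\eta)$. By \eqref{scale} and \eqref{wood},
\[
(u,\cT u')=\tau^{-1}\overline{\ell_\eta(u)}\,\ell_\eta(u')+O(\eta^2)\|u\|\|u'\| .
\]
Letting $\eta\to0$ proves the proposition.
\end{proof}

\subsection{Rotating the Cauchy data}

Suppose that $g$ is smooth and a product near $\partial M$. Let $a\in H^+$ be a unit vector in a finite spectral subspace of $A^2$. Then $\gamma(\nu)a=-ai$. For $\theta\in\R$ define the \emph{elementary rotation} $R\in\cU$ by
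\[
R\varphi=\varphi+aq,\qquad q=(e^{i\theta}-1)(a,\varphi).
\]

\begin{lemma}\label{lem:twist}
Let $\cL$ and $\cP$ belong to $g$, and let $R$ and $\eps>0$ be given. For every open interval $I=(t_-,t_+)$ with $t_->0$ and $t_+$ small enough, there are a smooth metric $g'$ and $T\in\cU$ as follows. The metric $g'$ differs from $g$ only in $I\times\partial M$, and
\[
\|g'-g\|_{C^{1/2}}<\eps,\qquad\|T-R\|<\eps,\qquad\cL'=T\cL .
\]
Moreover, for all $\varphi\in\cL$:
\begin{enumerate}
\item[(a)] $|\cP'T\varphi-\cP\varphi|\le\eps\|\varphi\|$ pointwise outside the collar $t<t_+$;
\item[(b)] $\|(\cP'T\varphi)(t)-T\varphi\|\le\|(\cP\varphi)(t)-\varphi\|+\eps\|\varphi\|$ for $t\le t_-$.
\end{enumerate}
Here primes refer to $g'$.
\end{lemma}

\begin{proof}
The spinor $w(t)=e^{-tA}a$ is harmonic on the product collar. Take $t_+$ so small that $\|w(t)-a\|<\eps/4$ for $t\le t_+$. Let $O=I'\times\partial M$, where $I'$ is an open interval with closure in $I$. Choose $\chi(t)$ equal to $1$ for $t\le t_-$ and to $0$ for $t\ge t_+$, with $\chi'\in C_c^\infty(I')$. Put $F=D_g(\chi w)=\chi'\gamma(\nu)w$. For smooth $\varphi\in\cL$, define
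\[
\psi^\sharp=\cP\varphi+\chi wq,\qquad u=\psi^\sharp-GFq .
\]
Then $\psi^\sharp$ has boundary value $R\varphi$, the spinor $u$ is harmonic on $M$, and $\|u\|\le C\|\varphi\|$.

The pairing $(\gamma(\nu)\cdot,\cdot)$ of two harmonic spinors on a slice does not depend on $t$. Therefore $(F,\cP\varphi)=-i(a,\varphi)$ and $(F,\chi w)=-i/2$. It follows that $(F,\psi^\sharp)=-\frac12\cot(\theta/2)\,q$, and so
\[
(F,u)=-\tau q,\qquad\tau=\tfrac12\cot(\theta/2)+(F,GF)\in\R .
\]
After an arbitrarily small change of $\theta$ we may assume that $\tau$ is finite and non-zero. Then $\psi^\sharp=u-\tau^{-1}GFF^*u$.

Apply Proposition \ref{prop:rank} with a small error $\eps'$. The spinor $\psi'=(1+GV)^{-1}u=u-G\cT u$ solves $(D_g+V)\psi'=0$, and $\psi^\sharp-\psi'=Gv$ with $v=(\cT-\tau^{-1}FF^*)u$. If $v'\in L^2$ vanishes on $O$, then $G^\mp v'$ restricts to an element of $\cB$. By duality,
\[
\|G^\pm v\|_{L^2(M\setminus O)}\le C\eps'\|\varphi\| .
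\]
By elliptic regularity the same bound holds uniformly on $K=M\setminus(I\times\partial M)$.

By Proposition \ref{prop:pot}, $D_g+V$ is a limit of Dirac operators of metrics that are $\eps$-close to $g$ in $C^{1/2}$ and equal to $g$ outside $O$. Lemma \ref{lem:stab} yields one of them, $g'$, and a $g'$-harmonic spinor $\psi''$, complex linear in $\varphi$, with
\begin{equation}\label{close}
\sup_K|\psi''-\psi^\sharp|\le C\eps'\|\varphi\| .
\end{equation}
From here on $C$ may depend on $g$, $R$ and $I$, but not on $\eps'$.

The map $S\varphi=\psi''|_{\partial M}$ extends to $S:\cL\to\cL'$ with $\|S-R\|\le C\eps'$. It is invertible, since $\Pi^+S$ is close to the isomorphism $\Pi^+R:\cL\to H^+$. The unitary operators with graphs $R\cL$ and $\cL'$ differ by at most $C\eps'$. By Lemma \ref{lem:trans} there is $T\in\cU$ with $T\cL=\cL'$ and $\|T-R\|\le C\eps'$.

Write $T\varphi=S\tilde\varphi$, so that $\|\tilde\varphi-\varphi\|\le C\eps'\|\varphi\|$, and apply \eqref{close} to $\tilde\varphi$. We have $\psi^\sharp=\cP\varphi$ outside the collar $t<t_+$, and
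\[
\psi^\sharp(t)-R\varphi=(\cP\varphi)(t)-\varphi+(w(t)-a)q\qquad(t\le t_-).
\]
Since $|q|\le2\|\varphi\|$, both (a) and (b) follow for small $\eps'$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:range}]
It remains to prove (1)$\Rightarrow$(2). After a small $C^{1/2}$ change we may assume that $g_0$ is a product near $\partial M$. This does not affect Definition \ref{def:bv}. Let $\cL_0$ belong to $g_0$, and let $\cL$ be the graph of $\Theta$. By Lemma \ref{lem:trans}, $\cL=Z\cL_0$ for some $Z\in\cU$.

Apply Lemma \ref{lem:twist} repeatedly, with elementary rotations $R_j$ and errors $\eps_j$ of small sum. Choose the intervals so that
\[
|I_j|\le2^{-j}\inf I_j,\qquad\sup I_{j+1}\le\tfrac12\inf I_j .
\]
We obtain metrics $g_j$ with Cauchy data $Z_j\cL_0$, where $Z_j=T_j\cdots T_1$.

We can arrange that $Z_j\to Z$ strongly. To do so, fix a dense sequence $(x_p)$ in the unit sphere of $H$ and proceed in blocks. The unitary groups of the finite spectral subspaces of $A^2$ in $H^+$ have strongly dense union in $\cU$. So at the start of block $r$ there is an element $R$ of this union with $\|(RZ_j-Z)x_p\|\le2^{-r-1}$ for $p\le r$. Diagonalize $R$ as a product of commuting elementary rotations, and use these in the block, with total error at most $2^{-r-1}$. At the end of the block the distance to $Zx_p$ is at most $2^{-r}$ for $p\le r$. Every partial product $R'$ satisfies $\|(R'-1)y\|\le\|(R-1)y\|$ for all $y$. So within the block that distance is $O(2^{-r})$ for $p<r$.

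The metrics $g_j$ converge in $C^{1/2}$ to a metric $g$ which is smooth in the interior and has the required size and support. Let $\varphi\in\cL_0$ and $\psi_j=\cP_jZ_j\varphi$. By Lemma \ref{lem:twist}(a), the $\psi_j$ converge locally uniformly in the interior to a $g$-harmonic spinor $\psi$. For $\sup I_{j+1}\le t\le\inf I_j$ and any $i\le j$, parts (a) and (b) give
\[
\|\psi(t)-Z_j\varphi\|\le\|\psi_i(t)-Z_i\varphi\|+C\|\varphi\|\sum_{l>i}\eps_l .
\]
Let $t\to0$, and then $i\to\infty$. We find that $\psi(t)\to Z\varphi$ as $t\to0$ outside $\bigcup I_j$, a set of density zero. Thus every element of $\cL$ is a boundary value. By \eqref{iso} and the maximality of $\cL$, there are no others.
\end{proof}

\appendix

\section{Sharpness of the exponent}\label{app}

We prove Proposition \ref{prop:sharp}. We may assume $1/2<\alpha<1$. Choose coordinates in which $\Sigma=\{x_n=0\}$ and $g$ is Euclidean at the origin. After a dilation and a cutoff, which leave the rescaled metric unchanged near the origin, $g$ is a small compactly supported $C^\alpha$ perturbation of the Euclidean metric on $\R^n$. By \eqref{Dformula} with $\sigma=g^{-1/2}$,
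\[
D_g=D+\sum_ja^j\partial_j+V .
\]
The $a^j$ are small in $C^\alpha$, and $V$ is a sum of products of smooth functions of $g$ with first derivatives of $g$.

Write $C^{\alpha-1}$ for the Besov space $B^{\alpha-1}_{\infty,\infty}$. Since $2\alpha>1$, multiplication $C^\alpha\times C^{\alpha-1}\to C^{\alpha-1}$ is bounded \cite[Chapter 2]{BCD}. So $V$ is small in $C^{\alpha-1}$. Convolution $E$ with the fundamental solution of $D$ maps elements of $C^{\alpha-1}$ with support in a fixed ball boundedly into $C^\alpha$. Let $\psi_0$ be a constant unit spinor with $i\gamma_n\psi_0=\psi_0$. The equation
\[
\psi=\psi_0-E\Big(\sum_ja^j\partial_j\psi+V\psi\Big)
\]
is solved by contraction in $C^\alpha$. Its solution is uniformly close to $\psi_0$, and it is smooth and harmonic off $\Sigma$ near the origin.

Let $\chi$ be a non-zero real cutoff supported near the origin. Put $\tilde\psi=\chi\psi$ for $x_n>0$ and $\tilde\psi=0$ for $x_n<0$. Then $\tilde\psi$ and $D_g\tilde\psi$ are square integrable off $\Sigma$. The flux of $\tilde\psi$ through $x_n=t$ has a positive limit as $t\downarrow0$. By Green's formula, $\langle D_g\tilde\psi,\tilde\psi\rangle$ is not real. It would be real if $\tilde\psi$ were a graph norm limit of smooth spinors vanishing near $\Sigma\cup\partial M$. Hence $\Sigma$ is not impenetrable.\qed

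\end{document}
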